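\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof of $H_2$-reducibility]{A short proof of $H_{2}$-reducibility for Hadamard matrices of order 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Karlsson states that a complex Hadamard matrix of order 6 with one Hadamard submatrix of order 2 is equivalent to a matrix made up of nine Hadamard blocks of order 2. A short, self-contained proof is given. Apart from the orthogonality of a few rows and columns, it uses only that four unimodular numbers with sum zero cancel in pairs.
\end{abstract}

\maketitle

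\section{Introduction}

Complex Hadamard matrices of order 6 (see \cite{TZ} for background) fall into two classes, according to whether or not they have a Hadamard submatrix of order 2. Karlsson \cite{K1} proved that the matrices of the first class can be partitioned into nine such submatrices, and on this basis he described the whole class as a three-parameter family \cite{K2}. These results are used in Sz\"oll\H{o}si's construction of a four-parameter family \cite{Sz}, in the study of matrices that occur in triplets of mutually unbiased bases \cite{MS}, and in the recent classification in order 6 by C\'ardenes Wuttig and Tindall \cite{CT}.

The proof in \cite{K1} is computational. After a change of variables, the unimodularity of the matrix elements becomes a system of quadratic equations, which is analyzed in four cases. The last case rests on an explicit solution taken from \cite{K0}. The papers \cite{Sz,MS,CT} quote the theorem, and no simpler proof appears to have been published. (The Lean formalization that accompanies \cite{CT} is reported there to prove the parts of Karlsson's results that the classification needs. Its code has not been examined for the present paper.)

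Here the theorem is proved directly from the orthogonality relations. The starting point is Karlsson's standard form, whose second row and column contain four phases $z_1,\dots,z_4$. The new step, Proposition \ref{pro:key}, shows that a counterexample would have $z_4^2=-1$ and $z_2^2=-z_1^2$. These conditions are incompatible with the symmetries of the standard form, and the theorem follows.

The three preparatory statements, Lemma \ref{lem:pairs} and Propositions \ref{pro:standard} and \ref{pro:all}, come from \cite{K1}, as does Corollary \ref{cor:minus}. All are proved again below. Following the cancellations among the terms of an inner product is also a known technique. It was used by Banica, Bichon and Schlenker \cite{BBS} to classify the regular matrices of order 6, and it appears in \cite{MS} in the notion of cancelling rows.

\section{Preliminaries}

\begin{defn}
A complex $N\times N$ matrix $H=(h_{ij})$ is Hadamard if its elements are unimodular, $|h_{ij}|=1$, and its rows are pairwise orthogonal.
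\end{defn}

Since $H/\sqrt N$ is then unitary, it makes no difference if the columns are required to be orthogonal instead. In particular, the transpose $H^T$ is Hadamard.

\begin{defn}
Two Hadamard matrices are equivalent if one is obtained from the other by permuting rows and columns and multiplying them by unimodular numbers.
\end{defn}

Multiplications alone make the first row and column consist of ones. This operation is called dephasing, and it does not change which submatrices are Hadamard. In a dephased Hadamard matrix every row but the first has sum zero, and so does every column but the first. The only dephased Hadamard matrix of order 2 is therefore
\[
F_2=\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\]

A submatrix of order 2 may be taken from any two rows and any two columns. The word \emph{block} is reserved for the nine submatrices of a matrix of order 6 that arise when the rows and the columns are grouped as $\{1,2\}$, $\{3,4\}$, $\{5,6\}$.

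\begin{defn}[\cite{K1}]
A Hadamard matrix of order 6 is $H_2$-reducible if some matrix equivalent to it has nine Hadamard blocks.
\end{defn}

\section{$H_2$-reducible Hadamard matrices}

The result to be proved is Theorem 4 of \cite{K1}. Its last sentence is the more precise formulation used in \cite{MS}.

\begin{thm}[Karlsson]\label{thm:main}
Let $H$ be a Hadamard matrix of order 6 that has a Hadamard submatrix $K$ of order 2. Then $H$ is $H_2$-reducible. In fact, the rows and columns of $H$ can be permuted so that $K$ is the upper left block and all nine blocks are Hadamard.
\end{thm}

The proof needs one fact about unimodular numbers.

\begin{lem}\label{lem:pairs}
Four unimodular numbers with sum zero form two pairs, each with sum zero.
\end{lem}

\begin{proof}
Call the numbers $u_1,\dots,u_4$. Their first elementary symmetric function vanishes, and so does the third, which equals $u_1u_2u_3u_4\sum_k\bar u_k$. The polynomial $\prod_k(x-u_k)$ is thus even, and has the root $-u_1\ne u_1$. This gives one pair, and the other two numbers form the second.
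\end{proof}

\begin{prop}\label{pro:standard}
Let $H$ and $K$ be as in Theorem \ref{thm:main}. By dephasing and by permutations that take $K$ to the upper left corner, $H$ can be brought to the \emph{standard form}
\begin{equation}\label{eq:standard}
\left(\begin{array}{cc|cc|cc}
1&1&1&1&1&1\\
1&-1&z_1&-z_1&z_2&-z_2\\ \hline
1&z_3&h_{33}&h_{34}&h_{35}&h_{36}\\
1&-z_3&h_{43}&h_{44}&h_{45}&h_{46}\\ \hline
1&z_4&h_{53}&h_{54}&h_{55}&h_{56}\\
1&-z_4&h_{63}&h_{64}&h_{65}&h_{66}
\end{array}\right)
=\begin{pmatrix}F_2&Z_1&Z_2\\ Z_3&a&b\\ Z_4&c&d\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
Move $K$ to the corner and dephase, so that $K$ becomes $F_2$. The last four elements of row 2 then have sum zero, and by Lemma \ref{lem:pairs} the last four columns can be ordered as shown. Treat column 2 in the same way.
\end{proof}

The five blocks $F_2,Z_1,\dots,Z_4$ are Hadamard by inspection. The other four are tied to each other.

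\begin{prop}\label{pro:all}
If one of the blocks $a,b,c,d$ of a Hadamard matrix in standard form is Hadamard, then all four are.
\end{prop}

\begin{proof}
The inner product of rows 3 and 4 is zero, and the block $Z_3$ contributes zero to it. Hence $a$ has orthogonal rows if and only if $b$ has. Rows 5 and 6 relate $c$ to $d$ in the same way, and columns 3 and 4 relate $a$ to $c$.
\end{proof}

Say that a Hadamard matrix in standard form \emph{splits} if all nine blocks can be made Hadamard by permuting the last four rows and the last four columns. The next proposition is the main step.

\begin{prop}\label{pro:key}
If a Hadamard matrix in standard form does not split, then
\[
z_4^2=-1\qquad\text{and}\qquad z_2^2=-z_1^2 .
\]
\end{prop}

\begin{proof}
Columns 5 and 6 may be interchanged freely, and so may rows 5 and 6. These interchanges preserve the standard form, and their only effect on the $z_i$ is to change the sign of $z_2$ or $z_4$. By Proposition \ref{pro:all}, none of $a,b,c,d$ is Hadamard.

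Rows 3 and 4 are orthogonal, so the four numbers $h_{3j}\bar h_{4j}$, $j=3,\dots,6$, have sum zero and cancel in pairs. Since $a$ is not Hadamard, the term $j=3$ does not cancel the term $j=4$. After interchanging columns 5 and 6 if necessary, it follows that
\begin{equation}\label{eq:cross}
\begin{pmatrix}h_{33}&h_{35}\\h_{43}&h_{45}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}h_{34}&h_{36}\\h_{44}&h_{46}\end{pmatrix}
\quad\text{are Hadamard.}
\end{equation}
Put $t=z_2/z_1$. Then $t\ne-1$. Otherwise an interchange of columns 4 and 5 would leave the first two rows unchanged and put the first matrix of (\ref{eq:cross}) in the place of $a$, and the matrix would split by Proposition \ref{pro:all}.

By (\ref{eq:cross}), rows 3 and 4 contribute zero to the inner product of columns 5 and 3, and to that of columns 6 and 4. Therefore
\[
1+t+\frac{h_{55}}{h_{53}}+\frac{h_{65}}{h_{63}}=0,
\qquad
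1+t+\frac{h_{56}}{h_{54}}+\frac{h_{66}}{h_{64}}=0 .
\]
Since $1+t\neq0$, Lemma \ref{lem:pairs} shows that in each equation the two quotients are $-1$ and $-t$, in some order. Interchange rows 5 and 6 if necessary, so that $h_{55}/h_{53}=-1$. The last two rows then have one of the forms
\[
\begin{pmatrix}
1&z_4&p&q&-p&-q\\
1&-z_4&r&s&-tr&-ts
\end{pmatrix},
\qquad
\begin{pmatrix}
1&z_4&p&q&-p&-tq\\
1&-z_4&r&s&-tr&-s
\end{pmatrix},
\]
where $p,q,r,s$ are the elements of $c$.

In the first form the two rows have inner product $(1+\bar t)(p\bar r+q\bar s)$. This is not zero, because $t\ne-1$ and $c$ is not Hadamard. So the second form holds. Both of its rows have sum zero, that is,
\[
1+z_4=(t-1)q,\qquad 1-z_4=(t-1)r .
\]
Thus $|1+z_4|=|1-z_4|=|t-1|$. The first equality gives $z_4=\pm i$. Then $|t-1|=\sqrt2$, which gives $t=\pm i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{pro:standard}, and since dephasing does not change which submatrices are Hadamard, it suffices to show that every Hadamard matrix $H$ in standard form splits.

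Suppose that $H$ does not split, and let $H'$ be obtained by exchanging rows $3,4$ with rows $5,6$. Then $H'$ and $H^T$ are Hadamard matrices in standard form that do not split either. Their parameters are $(z_1,z_2,z_4,z_3)$ and $(z_3,z_4,z_1,z_2)$, respectively. Applied to $H$ and $H'$, Proposition \ref{pro:key} gives $z_4^2=z_3^2=-1$. Applied to $H^T$, it gives $z_4^2=-z_3^2$. This is a contradiction.
\end{proof}

Karlsson's test for reducibility follows at once.

\begin{cor}\label{cor:minus}
A dephased Hadamard matrix of order 6 is $H_2$-reducible if and only if $-1$ occurs among its elements.
\end{cor}

\begin{proof}
If $h_{ij}=-1$, then rows $1,i$ and columns $1,j$ give the submatrix $F_2$, and Theorem \ref{thm:main} applies. Conversely, every element of an $H_2$-reducible matrix lies in a Hadamard submatrix of order 2, since this property is preserved by equivalence. Such a submatrix containing $h_{11}$ is dephased, and hence equals $F_2$.
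\end{proof}

\section{Splitting and the standard form}

The permutations allowed in the definition of splitting are needed, because a matrix in standard form can have blocks that are not Hadamard. For an example, let $\omega=\exp(2\pi i/3)$ and start from
\[
\begin{pmatrix}
F_2&F_2&F_2\\
F_2&\omega F_2&\omega^2F_2\\
F_2&\omega^2F_2&\omega F_2
\end{pmatrix}.
\]
Interchange rows 4 and 6, and also columns 4 and 6. The result is a Hadamard matrix in standard form, with all $z_i=1$, but the block
\[
a=\begin{pmatrix}\omega&\omega^2\\ \omega^2&-\omega\end{pmatrix}
\]
is not Hadamard.

In \cite{K1}, matrices of this kind belong to the case $z_1=\pm z_2$, $z_3=\pm z_4$. There the elements of $a$ and $b$ are solved for in terms of square roots, and the possible choices of sign are shown to give equivalent matrices. In the proof above, the same phenomenon is dealt with by the one interchange of columns that excludes $t=-1$.

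\section{Conclusion and outlook}

The $H_2$-reducibility theorem follows from repeated use of Lemma \ref{lem:pairs}, together with two symmetries of the standard form. Compared with \cite{K1}, the proof needs no auxiliary matrices, no system of unimodularity equations and no result from \cite{K0}. The four cases for the parameters $z_i$ are replaced by the two possible forms of the last two rows.

The explicit three-parameter description of the $H_2$-reducible matrices is a separate matter, for which the reader is referred to \cite{K2}. The present argument is also specific to order 6, where exactly four terms remain in an inner product once two have cancelled. In order 8 six terms remain, and these need not cancel in pairs, so an extension to higher orders would call for a further idea.

\end{document}
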